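\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L_0}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nH}[1]{\|#1\|_{H^1_\rho}}

\begin{document}

\title[Blow-up with a critical gradient term]{Sharp asymptotics, stability and universality of the blow-up profile for a heat equation with a critical nonlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_tu=\Delta u+\mu|\nabla u|^{2p/(p+1)}+|u|^{p-1}u$ in $\R^N$, with $\mu>0$. For $p>3$, Tayachi and Zaag constructed a stable blow-up solution with a new profile. We show that this profile occurs for every $p>1$, and that every solution having it is stable. We find the optimal rate of convergence to the profile, and we prove their conjecture on the final profile of the gradient. If $(N-2)p\le N+2$, every nonconstant, nonnegative, radially nonincreasing blow-up solution has this profile. This fails just above the Sobolev exponent when $\mu$ is small.
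\end{abstract}

\subjclass[2020]{Primary 35K55, 35B44; Secondary 35K57}
\keywords{Nonlinear heat equation, gradient term, blow-up profile, stability, universality}
\maketitle

\section{Introduction and statement of the results}

This paper deals with the problem
\begin{equation}\label{u}
\partial_tu=\Delta u+\mu|\nabla u|^q+|u|^{p-1}u,\qquad u(\cdot,0)=u_0\in W^{1,\infty}(\R^N),
\end{equation}
under the standing assumptions
\[
N\ge1,\qquad \mu>0,\qquad p>1,\qquad q=\frac{2p}{p+1}.
\]
The equation goes back to Chipot and Weissler \cite{CW}, who took $\mu<0$. For this value of $q$, it is invariant under $u\mapsto\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$. It is locally well posed, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ if the existence time $T$ is finite (see \cite{TZ}). In that case we set, for $a\in\R^N$,
\[
w_a(y,s)=(T-t)^{\frac1{p-1}}u(x,t),\qquad y=\frac{x-a}{\sqrt{T-t}},\qquad s=-\log(T-t).
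\]

When $\mu=0$, there is a stable blow-up profile in the variable $y/\sqrt s$, by the works of Herrero and Vel\'azquez \cite{HV}, Bricmont and Kupiainen \cite{BK}, and Merle and Zaag \cite{MZ} (see also \cite{FMZ}). Duong, Ghoul and Zaag \cite{DGZ} constructed such a solution with error $O(\log s/s)$ and found the final profile of its gradient. For radially decreasing solutions, see \cite{S,CS}. When $q<2p/(p+1)$, Ebde and Zaag \cite{EZ} obtained the same profile as for $\mu=0$.

When $q$ is critical, self-similar blow-up occurs for some $\mu<0$ and $p$ close to $1$ \cite{STW}. The blow-up rate of nonnegative solutions is known for $|\mu|$ small and $(N-1)^2p<N(N+2)$ \cite{LZ,Li}. For $\mu>0$, Tayachi and Zaag \cite{TZnote,TZ} discovered the behavior
\begin{equation}\label{P}
\big\|w_a(\cdot,s)-\varphi^0(\cdot/s^\beta)\big\|_{L^\infty(\R^N)}\to0\quad\text{as }s\to\infty,
\end{equation}
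where $\varphi^0(z)=(p-1+b|z|^2)^{-1/(p-1)}$ and
\[
\beta=\frac{p+1}{2(p-1)},\qquad
b=\frac12(p-1)^{\frac{p-2}{p-1}}\left(\frac{(4\pi)^{N/2}(p+1)^2N}{\mu p\int_{\R^N}|y|^qe^{-|y|^2/4}dy}\right)^{\frac{p+1}{p-1}}.
\]
For $p>3$, they constructed a stable solution satisfying \eqref{P} with error $O(s^{-\gamma})$, for any given $\gamma<\min\big(\frac2{p-1},\frac{p-3}{2(p-1)}\big)$. In \cite{TZ}, they expect their method to fail for $p\le3$, and they conjecture that their formula for the final profile may be differentiated. To our knowledge, this is still the best result on the profile.

Let $\cP$ be the set of all $u_0\in W^{1,\infty}(\R^N)$ such that $T<\infty$ and \eqref{P} holds for some $a$. Put
\[
\cE(s)=\frac{\log s}s\quad\text{if }p\le3,\qquad \cE(s)=s^{-\frac2{p-1}}\quad\text{if }p>3 .
\]

\begin{theorem}[Blow-up profile for all $p>1$]\label{th1}
Let $\phi\in C^3_b(\R^N)$ be nonnegative, with $D^2\phi(0)$ negative definite and $\sup_{|x|\ge r}\phi<\phi(0)$ for all $r>0$. Then $\Lambda\phi\in\cP$ for all large $\Lambda$.

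Moreover, take any $u_0\in\cP$, translated so that $a=0$. Then $u$ and $\nabla u$ blow up at the origin and nowhere else, and the following holds.
\begin{itemize}
\item[(i)] For large $s$, $\|w_0(\cdot,s)-\varphi^0(\cdot/s^\beta)\|_{W^{1,\infty}(\R^N)}\le C\cE(s)$.
\item[(ii)] For large $s$, $\|w_0(\cdot,s)-\varphi^0(\cdot/s^\beta)\|_{L^\infty(\R^N)}\ge\cE(s)/C$, except possibly when $p=3$ and $\mu$ has one particular value depending on $N$.
\item[(iii)] Let $\sigma=-\log\max(T-t,|x|^2)$ and $U=\big((p-1)(T-t)+b|x|^2\sigma^{-2\beta}\big)^{-\frac1{p-1}}$. Uniformly for $|x|$ and $T-t$ small,
\begin{align*}
u(x,t)&=U\,\big(1+O(\cE(\sigma))\big),\\
\nabla u(x,t)&=-\frac{2b\,U^p}{(p-1)\sigma^{2\beta}}\Big[x+O\Big(\sqrt{T-t}+|x|\big(\cE(\sigma)+\sigma^{-1/2}\big)\Big)\Big].
\end{align*}
\item[(iv)] As $t\to T$, $u(t)\to u^*$ in $C^1(\{|x|\ge r\})$ for all $r>0$. As $x\to0$,
\[
u^*(x)\sim\left(\frac{b|x|^2}{(2|\log|x||)^{2\beta}}\right)^{-\frac1{p-1}},\qquad
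\nabla u^*(x)=-\frac{2\,u^*(x)}{(p-1)|x|}\Big(\frac x{|x|}+o(1)\Big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The only hypothesis for (i)--(iv) is \eqref{P}. These statements therefore apply to the solutions of Tayachi and Zaag, and (iv) proves their conjecture.
\end{remark}

\begin{theorem}[Stability]\label{th2}
The set $\cP$ is open in $W^{1,\infty}(\R^N)$. The blow-up time and the blow-up point are continuous on $\cP$.
\end{theorem}

Let $p_{JL}=\infty$ if $N\le10$, and $p_{JL}=1+4/(N-4-2\sqrt{N-1})$ if $N\ge11$.

\begin{theorem}[Universality]\label{th3}
\leavevmode
\begin{itemize}
\item[(i)] Let $(N-2)p\le N+2$. If $u_0$ is nonnegative, radially nonincreasing and nonconstant, and if $T<\infty$, then $u_0\in\cP$.
\item[(ii)] Let $N\ge3$ and $\frac{N+2}{N-2}<p<p_{JL}$. For small $\mu>0$, equation \eqref{u} has a positive, radially decreasing, backward self-similar solution. Hence the conclusion of {\rm(i)} fails.
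\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether $\cP$ is dense among all nonnegative data leading to blow-up, even for subcritical $p$.
\end{remark}

Multiplying $u$ by a constant gives the following consequence.

\begin{corollary}
For all $\nu>0$ and $1<q<2$, with $p=q/(2-q)$ and $\mu=\nu^{-1/(p+1)}$, these theorems apply to $\nu^{1/(p-1)}u$, where $\partial_tu=\Delta u+|\nabla u|^q+\nu|u|^{p-1}u$.
\end{corollary}

We now describe the method. In \cite{TZ}, the equation is linearized around the profile, and the restriction $p>3$ is tied to the shrinking set which traps the remainder. We linearize only around constants, in Gaussian spaces, and we use neither a shrinking set nor degree theory. There are three steps.
\begin{itemize}
\item[-] Near the blow-up point, we reduce the dynamics to a matrix differential equation, and show that its positive definite solutions become isotropic. For $\mu=0$, such a reduction, and the delayed smoothing estimate behind it, are due to Filippas and Kohn \cite{FK} and to Herrero and Vel\'azquez \cite{HV,V}.
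\item[-] We reach the region $|y|\ge1$ by moving the center $a$, as in \cite{V,MZ2}.
\item[-] Since $\mu>0$, an auxiliary function of Friedman--McLeod type \cite{FM} gives an almost sharp upper bound on $w_a$. With this bound, the unstable modes are automatically controlled at any blow-up point.
\end{itemize}
Theorem \ref{th3} also uses intersection comparison, in the spirit of \cite{GP}.

Section 2 explains the rate $\cE$ formally, and Section 3 sets up the problem. Section 4 proves items (i)--(iv) of Theorem \ref{th1}. Existence and stability are proved in Section 5, and Theorem \ref{th3} in Section 6.

\section{A formal approach}

Only the notation of this section is used later. Let
\[
\kappa=(p-1)^{-\frac1{p-1}},\qquad\rho(y)=(4\pi)^{-N/2}e^{-|y|^2/4},\qquad\av g=\int_{\R^N}g\rho\,dy,
\]
\[
c_0=\frac q{4N}\av{|y|^q},\qquad c_*=\mu2^qc_0,\qquad B=\big((q-1)c_*\big)^{-2\beta}.
\]
We have $1<q<\min(p,2)$, $2\beta=1/(q-1)$ and $b=(p-1)^2B/\kappa$. In particular, $\varphi^0(z)=\kappa-B|z|^2+O(|z|^4)$.

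\subsection{Inner expansion}
As in \cite{TZ}, the ansatz $w_a\approx\kappa-\alpha(s)(|y|^2-2N)$ leads to
\[
\alpha'=-c_*\alpha^q-\frac{4p}\kappa\alpha^2+O(\alpha^{2q-1}).
\]
Thus $\alpha\sim Bs^{-2\beta}$. The second and third terms produce relative corrections of sizes $s^{-2/(p-1)}$ and $\log s/s$. Their order of importance changes at $p=3$.

\subsection{Outer expansion and matching}
The point $x$ leaves the region $|y|\le1$ at time $\sigma=-2\log|x-a|$. Afterwards, $u(x,t)$ should follow the equation $u'=u^p$. This gives
\[
u^{1-p}\approx(p-1)(T-t)+\frac{(p-1)^2}\kappa\alpha(\sigma)|x-a|^2,
\]
which is item (iii) of Theorem \ref{th1}.

\section{Formulation of the problem}

Let $\cL=\Delta-\frac12y\cdot\nabla$ and $f(w)=|w|^{p-1}w-\frac w{p-1}$, so that $f'(\kappa)=1$ and $f''(\kappa)=p/\kappa$. Each $w_a$ solves
\begin{equation}\label{w}
\partial_sw=\cL w+f(w)+\mu|\nabla w|^q,
\end{equation}
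and comparison with $u'=u^p$ gives $\|w_a(s)\|_{L^\infty}\ge\kappa$. We write $\|\cdot\|_r$ for the norm of $L^r(\rho\,dy)$, and $\nH g=\|g\|_2+\|\nabla g\|_2$. To change the center, we use
\begin{equation}\label{shift}
w_x(y,s)=w_a\big(y+(x-a)e^{s/2},s\big),\qquad\|g(\cdot+\omega)\|_r\le C\|g\|_{2r}\quad(|\omega|\le1).
\end{equation}

An \emph{$M$-solution} on a time interval is a solution of \eqref{w} with $|w|+|\nabla w|+|D^2w|\le M$ there. Since $q<2$ and the nonlinearity is locally $C^{1,q-1}$, a local bound on $u$ gives interior bounds on $\nabla u$, $D^2u$, $D^3u$, $\partial_tu$ and $\nabla\partial_tu$ \cite{LSU}. Hence there is $M_0$ with the following property. A solution with $|w|\le\kappa+1$ on $[s_1,\infty)$ is an $M_0$-solution on $[s_1+1,\infty)$, and even on $[s_1,\infty)$ if the derivatives of $w(s_1)$ of orders $1$ to $3$ are bounded by $1$.

Positive constants $c,C$ depend only on $N,p,\mu$ and on the parameters $M,K$ of the statement at hand. In statements about the limit $s\to\infty$, they may depend on the solution.

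Let $P_k$ be the orthogonal projection of $L^2_\rho$ on the Hermite polynomials of degree $k$, on which $\cL=-k/2$. Define
\[
m=\av w,\qquad G=\|\nabla w\|_2,\qquad P_2w=-H_A,\quad\text{where }H_A(y)=y^TAy-2\operatorname{tr}A .
\]
Thus $A=-\frac12\av{D^2w}$ is a symmetric matrix and $|A|\le CG$. We put $\alpha=\operatorname{tr}A/N$ and
\[
\cN=f(w)-f(m)-f'(m)(w-m)+\mu|\nabla w|^q .
\]
Then
\begin{equation}\label{modes}
m'=f(m)+\av\cN,\qquad\partial_sP_kw=\big(f'(m)-\tfrac k2\big)P_kw+P_k\cN\quad(k\ge1).
\end{equation}
Let $E_k(s,\sigma)=\exp\int_\sigma^s(f'(m)-\frac k2)$. Since $\|\nabla g\|_2^2=\sum\frac j2\|P_jg\|_2^2$, Duhamel's formula gives, for $k=1,2,3$,
\begin{equation}\label{duh}
\|\nabla P_{\ge k}w(s)\|_2\le E_k(s,s_0)G(s_0)+C\int_{s_0}^sE_k(s,\sigma)\Big(1+\frac1{\sqrt{s-\sigma}}\Big)\|\cN(\sigma)\|_2\,d\sigma .
\end{equation}
For an $M$-solution, $|\cN|\le C(|w-m|^q+|\nabla w|^q)$. With the Gaussian Poincar\'e inequality in $L^8$ \cite{Pi}, we have
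\begin{equation}\label{poinc}
\|w-m\|_8\le C\|\nabla w\|_8,\qquad\|\cN\|_4\le C\|\nabla w\|_8^q .
\end{equation}

\begin{lemma}[Delayed smoothing]\label{delay}
Let $w$ be an $M$-solution on $[s-4,s]$. Then $\|\nabla w(\sigma)\|_r\le C\|\nabla w(s-4)\|_r$ for $\sigma\in[s-4,s]$ and $r=2,8$. At time $s$,
\begin{gather*}
\|\nabla w\|_8+\|w-m\|_8+\|w-m\|_{W^{1,\infty}(B_2)}\le CG(s-4),\\
\|\cN\|_4+\|\cN\|_{L^\infty(B_2)}\le CG(s-4)^q .
\end{gather*}
\end{lemma}

\begin{proof}
The function $g=\partial_jw$ solves
\begin{equation}\label{grad}
\partial_sg=\cL g+\mu q|\nabla w|^{q-2}\nabla w\cdot\nabla g+\big(f'(w)-\tfrac12\big)g .
\end{equation}
Let $r\ge2$ depend on time and put $h=(|g|/\|g\|_r)^{r/2}$. Absorbing the bounded drift by half of the dissipation, we get
\[
\frac d{ds}\log\|g\|_r\le\frac{r'}{r^2}\av{h^2\log h^2}-\frac{2(r-1)}{r^2}\|\nabla h\|_2^2+C .
\]
Gross's inequality \cite{Gr} states that $\av{h^2\log h^2}\le4\|\nabla h\|_2^2$ when $\|h\|_2=1$. So the right-hand side is at most $C$ if $0\le r'\le(r-1)/2$. We may keep $r$ constant, or raise it from $2$ to $1+e^2>8$ in time $4$. The local $L^2$--$L^\infty$ estimate for \eqref{grad} bounds $\nabla w$ on $B_2$. The rest follows from \eqref{poinc} and the pointwise bound on $\cN$.
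\end{proof}

Item (i) of the next lemma is a version of the criterion of Giga and Kohn \cite{GK} (see also \cite{TZ}).

\begin{lemma}[Behavior near the constant solutions]\label{const}
Given $M$, there is $\eta_0>0$ with the following property. Let $w$ be an $M$-solution on $[-4,\infty)$, let $\bar w\in\{0,\kappa\}$, and assume $\nH{w-\bar w}\le X\le\eta_0$ on $[-4,0]$. Then, for $s\ge0$:
\begin{itemize}
\item[(i)] if $\bar w=0$, then $|w(0,s)|\le Ce^{-s/(p-1)}$;
\item[(ii)] if $\bar w=\kappa$ and $Xe^s\le\eta_0$, then $|m(s)-\kappa-e^s(m(0)-\kappa)|\le C(Xe^s)^q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l=f'(\bar w)\in\{-\frac1{p-1},1\}$. By Lemma \ref{delay},
\[
\|(\partial_s-\cL-l)(w-\bar w)\|_2\le C\big(|m(s)-\bar w|+G(s-4)\big)^q.
\]
As long as $\nH{w-\bar w}\le e^4Xe^{ls}$ and $Xe^{ls}\le\eta_0$, Duhamel's formula improves the first bound to $Xe^{ls}(1+C\eta_0^{q-1})$. So it persists if $\eta_0$ is small. Now (i) follows from Lemma \ref{delay}, and (ii) by taking the mean in Duhamel's formula.
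\end{proof}

\section{The sharp description of the profile}

\subsection{The inner region}
In this subsection, $w$ is an $M$-solution on $[s_0-4,\infty)$ such that
\begin{equation}\label{near}
\nH{w(s)-\kappa}\le\delta\quad\text{for all }s\ge s_0-4 .
\end{equation}
We set
\[
v=w-\kappa+H_A,\qquad\Theta(s)=\sup_{\sigma\ge s_0-4}G(\sigma)e^{-|s-\sigma|/8}\le\delta .
\]

\begin{lemma}[Control by the null mode]\label{slave}
If $\delta\le\delta_0(M)$, then for $s\ge s_0$,
\begin{align}
|m-\kappa|+\|P_1w\|_2+|A'|&\le C\Theta^q,\label{e1}\\
\nH v&\le C\Theta^q+CG(s_0-4)e^{-\frac7{16}(s-s_0)},\label{e2}\\
\Theta&\le C|A|+CG(s_0-4)e^{-\frac18(s-s_0)}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $|f'-1|\le\frac1{16}$ on $[\kappa-\delta,\kappa+\delta]$. By Lemma \ref{delay},
\[
\|\cN(\sigma)\|_2\le C\Theta(s)^qe^{|s-\sigma|/4}\qquad(s,\sigma\ge s_0).
\]
The bounded functions $m-\kappa$ and $P_1w$ have growth rates at least $\frac7{16}>\frac14$ in \eqref{modes}. Integrating from $+\infty$, we bound them by $C\Theta^q$. The bound on $A'$ then follows from \eqref{modes}, and \eqref{e2} from \eqref{duh} with $k=3$.

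Since $|A'|\le C\delta^{q-1}\Theta$, we have $|A(\sigma)|\le|A(s)|+C\delta^{q-1}\Theta(s)e^{|s-\sigma|/8}$. Insert this and \eqref{e2} in $G\le C|A|+\nH v$ for $\sigma\ge s_0$, and use $G(\sigma)\le CG(s_0-4)$ for $\sigma\le s_0$. This gives \eqref{e3} with an extra term $C\delta^{q-1}\Theta$ on the right, which we absorb.
\end{proof}

\begin{proposition}[Dynamics of the null mode]\label{inner}
Given $M$ and $K$, let $\delta$ be small enough. Assume \eqref{near} and
\begin{equation}\label{HK}
A(s_0)\ge K^{-1}G(s_0-4)\,I>0 .
\end{equation}
Then, with $\zeta=e^{-(s-s_0)/4}+|A|^{q-1}$ and constants depending only on $M$ and $K$,
\begin{equation}\label{unif}
A\ge c\,\Theta I,\qquad\nH v\le C\alpha\zeta\qquad(s\ge s_0).
\end{equation}
As $s\to\infty$,
\begin{equation}\label{exp}
\nH{w-\kappa+\alpha(|y|^2-2N)}=O(\alpha/s),\qquad\alpha=B\,(s+R(s))^{-2\beta},
\end{equation}
where, for some constants $c_1=c_1(N,p)<2\beta$ and $c_2>0$,
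\begin{equation}\label{R}
R(s)=\begin{cases}(c_1+o(1))\log s,&p<3,\\ \big(c_1+\frac{24}{\kappa c_*^2}+o(1)\big)\log s,&p=3,\\ (c_2+o(1))\,s^{1-\frac2{p-1}},&p>3.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The equation for $A$.}
As long as $|A(s)|\ge\frac12|A(s_0)|e^{-(s-s_0)/8}$, estimates \eqref{e3} and \eqref{HK} give $\Theta\le C|A|$. Then $|A'|\le C\delta^{q-1}|A|\le|A|/16$. So these inequalities hold for all $s\ge s_0$, and \eqref{e2} gives $\nH v\le C|A|\zeta$.

By H\"older's inequality,
\[
\big\||\nabla w|^q-|2Ay|^q\big\|_{2/q}\le C\big(|A|^{q-1}\|\nabla v\|_2+\|\nabla v\|_2^q\big)\le C|A|^q\zeta .
\]
The other part of $\cN$ is $\frac12f''(m)(w-m)^2+O(|w-m|^3)$. By Lemma \ref{delay}, it equals $\frac p{2\kappa}H_A^2+O(|A|^2\zeta)$ in $L^{4/3}_\rho$. Now $P_2$ is bounded on $L^r_\rho$ for $1<r<\infty$, and $P_2(H_A^2)=8H_{A^2}$. Defining $Q(A)$ by $H_{Q(A)}=\mu P_2|2Ay|^q$, we get from \eqref{modes}
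\begin{equation}\label{ode}
A'=-Q(A)-\frac{4p}\kappa A^2+O(|A|^q\zeta).
\end{equation}

\emph{Step 2: The matrix $A$ stays positive.}
Let $A$ be diagonal, with entries $a_i>0$. Then $Q(A)$ is diagonal, with entries $Q_i=\frac\mu8\av{|2Ay|^q(y_i^2-2)}$. Integrating by parts, and then using $|Y|^{q-2}=C\int_0^\infty t^{-q/2}e^{-t|Y|^2}dt$, we find
\begin{equation}\label{Qi}
\frac{Q_i}{a_i}=\mu2^{q-2}q\,a_i\av{|Ay|^{q-2}y_i^2}=C\int_0^\infty\frac{a_i\,t^{-q/2}}{1+4ta_i^2}\prod_j(1+4ta_j^2)^{-\frac12}\,dt .
\end{equation}
If $N\ge2$, the substitution $\xi=4ta_1a_2$ gives
\[
\frac{Q_1}{a_1}-\frac{Q_2}{a_2}=\frac{C(a_1-a_2)}{(a_1a_2)^{1-q/2}}\int_0^\infty\frac{(\xi^{-1/2}-\xi^{1/2})\,\Pi(\xi)}{\big(\xi+\xi^{-1}+\frac{a_1}{a_2}+\frac{a_2}{a_1}\big)^{3/2}}\,\frac{d\xi}\xi,
\]
where $\Pi(\xi)=\xi^{-q/2}\prod_{j\ge3}(1+\xi a_j^2/(a_1a_2))^{-1/2}$ is strictly decreasing. Pairing $\xi$ with $1/\xi$ shows that the integral is positive.

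Let $\varkappa=\log(a_{\max}/a_{\min})$, where $a_{\max}$ and $a_{\min}$ are the extreme eigenvalues of $A(s)$. By \eqref{HK} and Lemma \ref{delay}, $\varkappa(s_0)\le C$. These eigenvalues are locally Lipschitz, and almost everywhere their derivative is $\omega^TA'\omega$, with $\omega$ an associated unit eigenvector. So, as long as $A>0$ and $\varkappa\le\varkappa(s_0)+1$, equation \eqref{ode} gives
\begin{equation}\label{cond}
\varkappa'\le-\Big(\frac{Q_{\max}}{a_{\max}}-\frac{Q_{\min}}{a_{\min}}\Big)+C\alpha^{q-1}\zeta\le-c\,\alpha^{q-1}\varkappa+C\alpha^{q-1}\zeta ,
\end{equation}
where $Q_{\max},Q_{\min}$ are the corresponding $Q_i$. This implies $\varkappa\le\varkappa(s_0)+C\delta^{q-1}$. Hence these bounds hold for all $s\ge s_0$, and \eqref{unif} follows.

\emph{Step 3: The matrix $A$ becomes isotropic.}
By \eqref{ode} and \eqref{Qi}, $c\alpha^q\le-\alpha'\le C\alpha^q$ for large $s$. So $\alpha^{q-1}$ is comparable to $1/s$, $\zeta=O(1/s)$, and $\varkappa\to0$ by \eqref{cond}. Write $A=\alpha(I+Z)$ with $\operatorname{tr}Z=0$, and let $Z_i$ be the eigenvalues of $Z$. Expanding the middle term of \eqref{Qi} gives
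\[
\frac{Q_i}{a_i}=c_*\alpha^{q-1}\big(1+\nu_NZ_i+O(|Z|^2)\big),\qquad\nu_N=\frac{N+2q-2}{N+2}>q-1 .
\]
Therefore $\alpha^{1-q}\sim(q-1)c_*s$, and \eqref{cond} becomes
\[
\varkappa'\le-\Big(\frac{\nu_N}{q-1}+o(1)\Big)\frac\varkappa s+\frac C{s^2}.
\]
So $Z=O(1/s)$, which proves the first part of \eqref{exp}. We define $R$ by the second part.

\emph{Step 4: The next order.}
The function $\cN/\alpha^q$ is bounded in $L^4_\rho$ and tends to $\mu|2y|^q$ in $L^1_\rho$, hence in $L^2_\rho$. Using the bounds in the proof of Lemma \ref{slave}, dominated convergence in Duhamel's formula gives
\[
P_{\ge3}w=\mu(2\alpha)^q\psi+o(\alpha^q)\ \text{ in }H^1_\rho,\qquad\psi=-(\cL+1)^{-1}P_{\ge3}|y|^q .
\]
Write $\nabla w=-2\alpha(y+\xi)$ with $\xi=Zy-\nabla v/(2\alpha)$, so that $\|\xi\|_2=O(1/s)$. We have
\[
|y+\xi|^q=|y|^q+q|y|^{q-2}y\cdot\xi+O(|\xi|^q),
\]
and the last term is $o(1/s)$ in $L^{2/q}_\rho$. Insert this in
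\[
-\alpha'=\frac1{8N}\av{(|y|^2-2N)\cN}+O(\alpha^{q+1}).
\]
The terms linear in $Zy$ and in $\nabla P_1w$ vanish by symmetry. With
\[
d=\frac1{8N}\av{(|y|^2-2N)|y|^{q-2}y\cdot\nabla\psi},
\]
we obtain $-\alpha'=\mu(2\alpha)^q\big(c_0-q\mu d(2\alpha)^{q-1}+o(1/s)\big)+\frac{4p}\kappa\alpha^2$. Hence
\[
R'=-\frac{\alpha'}{c_*\alpha^q}-1=\frac{4p}{\kappa c_*}\alpha^{2-q}+\frac{c_1+o(1)}s,\qquad c_1=-\frac{qd}{2(q-1)c_0^2}.
\]
Since $\alpha^{2-q}\sim B^{2-q}s^{-2/(p-1)}$, this gives \eqref{R}.

\emph{Step 5: Proof that $c_1<2\beta$.}
Let $r=|y|$, $n=\frac N2+1$ and $\theta=1-\frac q2\in(0,\frac12)$. For radial $g$, let $\mathbb Eg=\av{r^2g}/(2N)$. This is the Gaussian mean in dimension $N+2$, and $\mathbb Er^j=2^j\Gamma(n+j/2)/\Gamma(n)$. Put $J=\mathbb Er^{q-2}=2c_0/q$.

The function $\psi$ is radial. Differentiating its equation, we see that $\chi=\psi'/r$ satisfies
\[
\chi''+\Big(\frac{N+1}r-\frac r2\Big)\chi'=q\,(J-r^{q-2}).
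\]
Also $\mathbb E\chi=0$, because $P_2\psi=0$. Integrating once and using $\psi\in H^1_\rho$ shows that $\chi'$ is bounded. Testing the equation with $\chi$ and with $r^q/q$ gives
\[
2d=\mathbb E\big(qr^{q-2}\chi+r^{q-1}\chi'\big)=\mathbb E(\chi')^2+\mathbb Er^{2q-2}-J\,\mathbb Er^q .
\]
We have $\mathbb Er^q=4(n-\theta)J$. By the product formula for $\Gamma$,
\[
\frac{\mathbb Er^{2q-2}}{4(n-2\theta)J^2}=\frac{\Gamma(n)\Gamma(n-2\theta)}{\Gamma(n-\theta)^2}=\prod_{j\ge0}\Big(1+\frac{\theta^2}{(n+j)(n+j-2\theta)}\Big)\ge1+\frac{\theta^2}{n-2\theta}.
\]
The last step uses $n+j\le n+j+1-2\theta$ and a telescoping sum. So $2d\ge-4\theta(1-\theta)J^2=-q(2-q)J^2$. This means $c_1\le\frac{2-q}{q-1}<2\beta$.
\end{proof}

\subsection{The outer region}

\begin{proposition}[Flat solutions follow the ODE]\label{outer}
Given $M$ and $K$, let $\lambda>0$ be small enough and put $\bar m(\tau)=\kappa(1+\lambda e^\tau)^{-1/(p-1)}$. Let $w$ be an $M$-solution on $[-4,\infty)$ with $m(0)=\bar m(0)$ and $G(-4)\le K\lambda$. Then, for all $\tau\ge0$ and with constants depending only on $M$ and $K$,
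\begin{align*}
w(0,\tau)&=\bar m(\tau)\big(1+O(\lambda^{q-1}+\lambda^{1/2})\big),\\
\nabla w(0,\tau)&=e^{\tau/2}\Big(\frac{\bar m(\tau)}\kappa\Big)^p\Big[\av{\nabla w(\cdot,0)}+O\big(\lambda e^{-\tau/2}+\lambda^{\frac{q+1}2}\big)\Big].
\end{align*}
\end{proposition}

\begin{proof}
The function $g(\tau)=\lambda e^{\tau/2}\bar m(\tau)^p$ satisfies $|g'|\le Cg$ and
\begin{equation}\label{g}
g\le C\lambda^{\frac12}\bar m,\qquad\int_0^\infty g^{q-1}\le C\lambda^{\frac{q-1}2},\qquad\int_0^\infty e^{-\tau}\bar m^{-p}g^q\le C\lambda^q .
\end{equation}
Write $m=\kappa(1+\ell(\tau)e^\tau)^{-1/(p-1)}$. By \eqref{modes},
\[
\ell'=-e^{-\tau}m^{-p}\av\cN,\qquad f'(m)-1=p\,\frac{m'-\av\cN}m .
\]
Let $L$ be large, so that $G\le Lg/2$ on $[-4,0]$. Consider the largest interval $[0,\tau^*)$ on which $G\le Lg$ and $\lambda/2\le\ell\le2\lambda$. There $\|\cN\|_2\le CL^qg^q$, by Lemma \ref{delay}. For $\lambda$ small depending on $L$, \eqref{g} gives
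\[
\ell=\lambda\big(1+O(L^q\lambda^{q-1})\big),\qquad E_k(\tau,\sigma)=\frac{g(\tau)}{g(\sigma)}e^{-\frac{k-1}2(\tau-\sigma)}\big(1+O(L^q\lambda^{q-1})\big).
\]
Then \eqref{duh} gives $G\le C(1+L^q\lambda^{(q-1)/2})g$, with $C$ independent of $L$. Fixing $L$ large and then $\lambda$ small, we get $\tau^*=\infty$. The first estimate follows, since $|w(0,\tau)-m(\tau)|\le Cg$ by Lemma \ref{delay}.

Next, \eqref{modes} with $k=1$ and \eqref{duh} with $k=2$ give
\begin{gather*}
\nabla P_1w(\tau)=\frac{g(\tau)}{g(0)}\Big[\av{\nabla w(\cdot,0)}+O\big(\lambda^{\frac{q+1}2}\big)\Big],\\
\nH{P_{\ge2}w(\tau)}\le Cg(\tau)\big(e^{-\tau/2}+\lambda^{\frac{q-1}2}\big).
\end{gather*}
On $B_2$ we have $(\partial_\tau-\cL-f'(m))P_{\ge2}w=P_{\ge2}\cN=O(g^q)$. By the interior gradient estimate, the last displayed bound also holds for $|\nabla P_{\ge2}w(0,\tau)|$ when $\tau\ge1$. This gives the second estimate for $\tau\ge1$. For $\tau\le1$, it follows from Lemma \ref{delay}.
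\end{proof}

\begin{proposition}[Matching]\label{match}
Suppose that $w_0$ satisfies the hypotheses of Proposition \ref{inner}. Then item {\rm(iii)} of Theorem \ref{th1} holds. If moreover $u$ is bounded on $\{|x|\ge r\}\times[0,T)$ for every $r>0$, then {\rm(i)--(iv)} hold, and in particular $u_0\in\cP$.
\end{proposition}

\begin{proof}
If $|x|^2\le T-t$, then $\sigma=s$, and (iii) follows from $\|w_0-\kappa\|_{W^{1,\infty}(B_2)}\le Cs^{-2\beta}$. Otherwise $x=e^{-\sigma/2}\omega$ with $|\omega|=1$. By \eqref{shift}, \eqref{exp}, \eqref{unif} and Lemma \ref{delay}, with $\alpha=\alpha(\sigma)$,
\begin{gather*}
\av{w_x(\sigma)}=\kappa-\alpha+O(\alpha/\sigma),\qquad\av{\nabla w_x(\sigma)}=-2\alpha\omega+O(\alpha/\sigma),\\
\|\nabla w_x(\sigma-4)\|_2\le C\|\nabla w_0(\sigma-4)\|_4\le C\alpha .
\end{gather*}
So Proposition \ref{outer} applies to $w_x(\cdot,\sigma+\tau)$, with $e^\tau=|x|^2/(T-t)$ and
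\begin{equation}\label{lam}
\lambda=\frac{p-1}\kappa\,\alpha\,\big(1+O(1/\sigma)\big)=\frac b{p-1}\,(\sigma+R(\sigma))^{-2\beta}\big(1+O(1/\sigma)\big).
\end{equation}
Since $\lambda^{q-1}+\lambda^{1/2}=O(\sigma^{-1}+\sigma^{-\beta})=o(\cE(\sigma))$ and $R(\sigma)/\sigma=O(\cE(\sigma))$, we get (iii).

For $|x|$ small, (iii) gives $w_0=W(1+O(\cE(\sigma)))$ and $|\nabla w_0|\le C\sigma^{-\beta}W$, where $W=\varphi^0(y/\sigma^\beta)$ and $\sigma=s-2\log\max(1,|y|)$. If $|y|\le s^{\beta+(p-1)/2}$, then $\sigma=s+O(\log s)$. Otherwise $W\le\varphi^0(y/s^\beta)\le C/s$. Also $|\nabla_y[\varphi^0(y/s^\beta)]|\le Cs^{-\beta}$. This gives the bound in (i) for $|x|$ small. For $|x|\ge r$, $u$ and its derivatives are bounded, so $w_0$ and $\nabla w_0$ are exponentially small. This proves (i). The same bounds give the convergence to $u^*$, and (iv) follows by letting $t\to T$ in (iii).

Finally take $|y|=s^\beta$, so that $\sigma=s-2\beta\log s$ and $e^\tau=s^{2\beta}$. Proposition \ref{outer} and \eqref{lam} give, for some $c>0$,
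\[
w_0(y,s)-\varphi^0(y/s^\beta)=c\,\frac{R(\sigma)-2\beta\log s}s+o(\cE(s)).
\]
By \eqref{R}, (ii) holds unless $p=3$ and $c_1+24/(\kappa c_*^2)=2\beta$. As $c_*$ is proportional to $\mu$, this excludes one value of $\mu$.
\end{proof}

\subsection{Proof of items (i)--(iv) of Theorem \ref{th1}}\label{PH}
Assume \eqref{P} with $a=0$. For large $s$, $w_0$ is an $M_0$-solution, and $w_0\to\kappa$ in $H^1_\rho$. Also $w_x\to0$ in $H^1_\rho$, uniformly for $|x|\ge r$, so $u$ is bounded there by Lemma \ref{const}(i). By Proposition \ref{match}, it remains to prove \eqref{HK} for large $s_0$, with $K$ fixed.

Apply Lemma \ref{slave} to $w_0$ from some fixed large time. For large $\sigma$, put $X=\max(\Theta(\sigma),\sigma^{-2\beta})$, which tends to $0$. Fix a small $\eta>0$ and define $\tau$ by $Xe^\tau=\eta$, so that $0\le\tau\le2\beta\log\sigma$. Let $x=e^{-\sigma/2}\omega$ with $|\omega|=1$. By \eqref{shift} and Lemmas \ref{delay} and \ref{slave}, we have $\nH{w_x-\kappa}\le CX$ on $[\sigma-4,\sigma]$, and $\av{w_x(\sigma)}=\kappa-\omega^TA(\sigma)\omega+o(X)$. We compute $\av{w_x(\sigma+\tau)}-\kappa$ in two ways, by Lemma \ref{const}(ii) and by \eqref{P}. As $\sigma\to\infty$, this gives
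\[
-e^\tau\omega^TA(\sigma)\omega+O(\eta^q)=-e^\tau B\sigma^{-2\beta}+O(\eta^2)+o(1).
\]
Thus $|A(\sigma)-B\sigma^{-2\beta}I|\le(C\eta^{q-1}+o(1))X$. Since $\eta$ is arbitrary, the left-hand side is $o(X)$. By \eqref{e3}, $X\le C|A|+C\sigma^{-2\beta}$. Hence $X=O(\sigma^{-2\beta})$ and $\sigma^{2\beta}A(\sigma)\to BI$. Since $G(\sigma-4)\le2X$, condition \eqref{HK} holds for all large $s_0$, with a fixed $K$. \qed

\section{The existence and stability proofs}

\subsection{A sufficient condition}

\begin{lemma}[An almost sharp upper bound]\label{flat}
For every $\varepsilon>0$ there is $\theta>0$ with the following property. If $u_0\in C^3_b$, $u_0\ge-\theta$, $\Delta u_0\ge-\theta$ and $\sup u_0\ge\kappa-\theta$, then $T\le1+\varepsilon$ and $-\varepsilon\le w_0\le\kappa+\varepsilon$ for all $s\ge-\log T$.
\end{lemma}

\begin{proof}
Let $t<\min(T,2)$. For small $\theta$, comparison gives $u\ge-2\theta$. Put $\tilde u=u+3\theta>0$ and
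\[
\mathcal M=\partial_t-\Delta-\mu q|\nabla u|^{q-2}\nabla u\cdot\nabla-p|u|^{p-1}.
\]
Then $\mathcal M\partial_tu=0$ and, since $\mu>0$,
\[
\mathcal M\tilde u^p=-p\tilde u^{p-1}\big(3\theta|u|^{p-1}+\mu(q-1)|\nabla u|^q\big)-p(p-1)\tilde u^{p-2}|\nabla u|^2\le0 .
\]
Let $F=\partial_tu-(1-\eta)\tilde u^p+\eta$, with $\eta=C_0\theta e^{pt}$. For $C_0=C_0(p)$ large, $F(\cdot,0)\ge0$. For $\theta$ small, $\eta<1$ and
\[
\mathcal MF\ge p\eta\,(1+\tilde u^p-|u|^{p-1})\ge0.
\]
So $F\ge0$ by the maximum principle. Hence $\partial_tu\ge(1-C\theta)u^p$ wherever $u\ge2^{-1/(p-1)}\kappa$. Integrating from a point where $u_0>\kappa-2\theta$ gives $T\le1+C\theta$. Integrating from $t$ to $T$, at points where $w_0\ge\kappa$, gives $w_0\le\kappa+C\theta$.
\end{proof}

\begin{lemma}[A dichotomy]\label{dich}
For every $\delta>0$ there are $\varepsilon(\delta)>0$ and $C_\delta$ with the following property. Let $w$ be an $M_0$-solution on $[s_1,\infty)$ with $-\varepsilon(\delta)\le w\le\kappa+\varepsilon(\delta)$. If $\nH{w(s_1)-\kappa}\ge\delta$, then $|w(0,s)|\le C_\delta e^{-(s-s_1)/(p-1)}$ for $s\ge s_1$.
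\end{lemma}

\begin{proof}
Take $s_1=-1$, and suppose that $w^n$ is a counterexample with constants $1/n$ and $n$. A subsequence converges locally uniformly, with its gradients, to a solution $w$ such that $0\le w\le\kappa$ and $w(-1)\not\equiv\kappa$. By the strong maximum principle, $w(\cdot,0)<\kappa$. Let $u$ be the corresponding solution of \eqref{u} for $0\le t<1$.

A function $\kappa V^{-1/(p-1)}$ is a supersolution of \eqref{u} if
\begin{equation}\label{V}
\partial_tV\le\Delta V-1-\frac p{p-1}\xi-\mu\Big(\frac\xi{p-1}\Big)^{q/2},\qquad\text{where }\xi=\frac{|\nabla V|^2}V .
\end{equation}
Let $\chi_0=(1-|x|^2)_+^j$, with $j\ge3$ so large that $|\nabla\chi_0|^q\le C\chi_0$. We also have $\Delta\chi_0\ge-C\chi_0$. Take $V=1-t+\eta(t)\chi_0(x)$ with $0<\eta\le1$. Then $\xi\le C$, so
\[
\xi+\xi^{q/2}\le C\xi^{q/2}\le C\eta\chi_0(1-t)^{-q/2}.
\]
Thus \eqref{V} holds if $\eta'=-C_1(1-t)^{-q/2}\eta$ with $C_1$ large, and then $\eta(1)>0$ because $q<2$. For $\eta(0)$ small, the supersolution lies above $u$ at $t=0$. So $u$ is bounded for $|x|\le\frac12$, and $w(s)\to0$ in $H^1_\rho$.

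Consequently, for some fixed $\tau$ and all large $n$, $\nH{w^n}\le\eta_0$ on $[\tau-4,\tau]$. Lemma \ref{const}(i) now contradicts the choice of $w^n$.
\end{proof}

\begin{proposition}[A criterion for the profile]\label{crit}
Given $K$, there are $\delta_1,r_1>0$ with the following property. Let $\delta\le\delta_1$ and $T<\infty$, and let $w_0$ be an $M_0$-solution on $[s_0-4,\infty)$ with $-\varepsilon(\delta)\le w_0\le\kappa+\varepsilon(\delta)$. Let $S$ be the set of all $x$ such that $w_x$ satisfies \eqref{near}. Assume that:
\begin{itemize}
\item[(a)] for some $s_1\ge s_0-4$ and all large $|x|$, $\nH{w_x(s_1)-\kappa}>\delta$;
\item[(b)] any two points of $S$ are at distance at most $r_1e^{-s_0/2}$;
\item[(c)] $w_a$ satisfies \eqref{HK} for every $a\in S$.
\end{itemize}
Then $S$ is a single point $a$, and \eqref{P} holds.
\end{proposition}

\begin{proof}
For fixed $s$, the inequality $\nH{w_x(s)-\kappa}>\delta$ is an open condition on $x$. By Lemma \ref{dich} and (a), $u$ is bounded near every $x\notin S$, and also near infinity. So $S\ne\emptyset$.

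Suppose that $a\ne a'$ lie in $S$. Write $a'-a=e^{-\sigma/2}\omega$ with $|\omega|=1$, so that $\sigma\ge s_0-2\log r_1$. Use subscripts to indicate the center. By symmetry, we may assume $\alpha_{a'}(\sigma)\le\alpha_a(\sigma)$. At time $\sigma$, \eqref{shift} and \eqref{unif} give
\[
\kappa-m_{a'}=\omega^TA_a\omega+O(\alpha_a\zeta)\ge\big(c-Cr_1^{1/2}-C\delta^{q-1}\big)\alpha_a .
\]
But \eqref{e1} and \eqref{unif} give $|\kappa-m_{a'}|\le C\alpha_{a'}^q\le C\delta^{q-1}\alpha_a$. This is impossible for $r_1$ and $\delta_1$ small. So $S=\{a\}$, and Proposition \ref{match} applies after a translation.
\end{proof}

\subsection{Existence}
We prove the first assertion of Theorem \ref{th1}. Here constants may depend on $\phi$, but not on $\delta$. The set $\cP$ is invariant under scaling, so we may assume $\phi(0)=\kappa$ and $u_0(x)=\phi(\eta x)$ with $\eta\to0$. By comparison and Lemma \ref{flat}, $T\to1$ and $0\le w_0\le\kappa+o(1)$. Put $s_*=-\log T$ and $s_0=s_*+4$. Then $w_x$ is an $M_0$-solution on $[s_*,\infty)$, and
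\[
w_x(y,s_*)=T^{\frac1{p-1}}\phi\big(\eta x+\eta\sqrt T\,y\big).
\]

Take $\delta$ small and then $\eta$ small. Condition (a) holds with $s_1=s_*$. If $a\in S$, then $\phi(\eta a)\ge\kappa-2\delta$, so $\eta a$ lies in a ball around $0$ on which $D^2\phi\le-cI$. Put $X=\eta^2(1+|a|)\le C\eta$. At time $s_*$,
\[
\|\nabla w_a\|_8\le CX,\qquad|\av{\nabla w_a}|\ge c\eta^2|a|-C\eta^3,\qquad A_a\ge c\eta^2I .
\]
By Lemma \ref{delay} and \eqref{poinc}, $\|\cN\|_2\le CX^q$ on $[s_*,s_0]$. So \eqref{modes} gives
\[
\|P_1w_a(s_0)\|_2\ge c\eta^2|a|-C\eta^3-CX^q,\qquad A_a(s_0)\ge(c\eta^2-CX^q)I .
\]
On the other hand, $\|P_1w_a(s_0)\|_2\le CX^q$ by \eqref{e1} and \eqref{e3}. Since $X^q\le C\eta^{q+1}(1+|a|)$, we get $|a|\le C\eta^{q-1}$, and then $X\le2\eta^2$. So (c) holds with $K$ depending only on $\phi$. We may assume $\delta\le\delta_1(K)$, and (b) holds for small $\eta$. Proposition \ref{crit} completes the proof of Theorem \ref{th1}. \qed

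\subsection{Stability}
We prove Theorem \ref{th2}. Let $\hat u_0\in\cP$ have blow-up time $\hat T$ and blow-up point $0$, and let $u^n_0\to\hat u_0$ in $W^{1,\infty}$. Then $\liminf T_n\ge\hat T$, and $u^n\to\hat u$ in $C^2_b$, locally uniformly in $t\in(0,\hat T)$. By Subsection \ref{PH}, there is $K$ such that $\hat w_0$ satisfies \eqref{HK} with constant $K/2$ for all large $s_0$. Fix $\delta\le\min(\delta_1(K),\kappa/4)$.

By \eqref{P} and interpolation, $\|D^2\hat w_0(s)\|_{L^\infty}\to0$. So for $t_1$ close to $\hat T$ and $n$ large, Lemma \ref{flat} applies to the data
\[
(\hat T-t_1)^{\frac1{p-1}}u^n\big((\hat T-t_1)^{1/2}\,\cdot\,,t_1\big),
\]
with $\varepsilon=\min(1,\varepsilon(\delta))$. Since $t_1$ may be arbitrarily close to $\hat T$, we get $T_n\to\hat T$. Fixing $t_1$, we find a large $s_0$ such that, for large $n$, $w_0^n$ is an $M_0$-solution on $[s_0-4,\infty)$ with $-\varepsilon\le w^n_0\le\kappa+\varepsilon$.

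For fixed $s$, $w^n_x(s)\to\hat w_x(s)$ in $H^1_\rho$, uniformly in $x$. Given $r>0$, \eqref{P} provides $s_1\ge s_0$ such that $\nH{\hat w_x(s_1)-\kappa}\ge2\delta$ for $|x|\ge r$. So, for large $n$, (a) holds and the set $S_n$ of Proposition \ref{crit} lies in $B_r$. As $r$ is arbitrary, (b) holds for large $n$, and so does (c), by continuity. Hence $u_0^n\in\cP$ for large $n$, and its blow-up point tends to $0$. \qed

\section{Radially nonincreasing solutions}

\subsection{The stationary problem}
For $0\le\vartheta\le p-1$, let $\Phi=\Phi^\vartheta$ solve
\begin{equation}\label{Phi}
\Phi''+\Big(\frac{N-1}r-\frac{\vartheta r}2\Big)\Phi'+\mu|\Phi'|^q+|\Phi|^{p-1}\Phi-\frac{\vartheta\,\Phi}{p-1}=0,
\end{equation}
with $\Phi(0)=1$ and $\Phi'(0)=0$. It depends continuously on $(\vartheta,\mu)$ in $C^2$ on compact intervals. Since $q<2$, it exists as long as it stays bounded. We call $\vartheta\in[0,p-1)$ \emph{admissible} if $\Phi^\vartheta$ has a first zero $r_\vartheta<\infty$ and $(\Phi^\vartheta)'<0$ on $(0,r_\vartheta]$. This is an open condition.

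For $\vartheta=0$, the absence of positive solutions in the next lemma is due to Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV1,BGV2}. Their Pohozaev function suggested the quantity $\Psi$ below.

\begin{lemma}\label{shoot}
If $(N-2)p\le N+2$, then every $\vartheta\in[0,p-1)$ is admissible. For any $p>1$, every $\vartheta<p-1$ close enough to $p-1$ is admissible, and then $(\Phi^\vartheta)^{-(p-1)/2}$ is strictly convex on $[0,r_\vartheta)$.
\end{lemma}

\begin{proof}
Let $k=2/(p-1)$ and $\mu_1=\mu k^{q-1}$. On the maximal interval where $\Phi>0$, put $h=\Phi^{-1/k}$ and $\Psi=h'/r$. Then \eqref{Phi} reads
\begin{equation}\label{h}
rh\Psi'=\frac1k+(k+1)h'^2+\mu_1|h'|^q+h\Big[\frac\vartheta2(r^2\Psi-h)-N\Psi\Big].
\end{equation}
We have $\Psi(0)=(p-1-\vartheta)/(2N)>0$, and $r\Psi'\to0$ as $r\to0$. As long as $\Psi>0$, differentiating \eqref{h} gives
\begin{equation}\label{mono}
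(\varpi\Psi')'=\frac{\varpi\Psi}{rh}\Big[\Big(2k+2-N+\frac{\vartheta r^2}2\Big)h'+\mu_1q\,(h')^{q-1}\Big],
\end{equation}
where
\[
\varpi=r^{N+1}h^{-2k-1}\exp\Big(-\frac{\vartheta r^2}4-\mu_1q\int_0^r\frac{(h')^{q-1}}h\Big).
\]
If $(N-2)p\le N+2$, then $2k+2\ge N$, and the bracket in \eqref{mono} is positive. It is also positive for any $p$ if $\vartheta$ is close to $p-1$. Indeed, this is clear where $\vartheta r^2\ge2N$. Elsewhere $h'$ is small, because $\Phi^{p-1}\equiv1$, so the term $(h')^{q-1}$ dominates.

In both cases $\Psi'>0$. So $h$ is increasing and strictly convex, and
\[
1+\Psi(0)r^2/2\le h\le1+\Psi r^2/2.
\]
If $\Phi$ vanishes, it does so with $\Phi'<0$, by uniqueness. It remains to exclude that $\Phi>0$ on $[0,\infty)$.

If $\vartheta>0$, the bracket in \eqref{h} is at least $(\vartheta r^2/4-N)\Psi-\vartheta/2$, which is positive for large $r$. There $hh''\ge rh\Psi'>(k+1)h'^2$, which means $\Phi''<0$. This is impossible for a positive decreasing function.

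If $\vartheta=0$, then $\Phi$ is positive, nonconstant and superharmonic. So $N\ge3$ and $\Phi\ge cr^{2-N}$ for $r\ge1$. Since $h\ge cr^2$ and $2k\ge N-2$, we have $\varpi\le Cr^{3-N}\le C$ for $r\ge1$. Then \eqref{mono} gives $\Psi'\ge c$, so $h\ge cr^3$ and $\Phi\le Cr^{-3k}$. This contradicts $3k>N-2$.
\end{proof}

For $\gamma>\kappa$ and $\vartheta=\gamma^{1-p}$, the function $\Phi_\gamma(r)=\gamma\,\Phi^\vartheta(\gamma^{(p-1)/2}r)$ is a stationary solution of \eqref{w}. When $\vartheta$ is admissible, we denote its first zero by $R_\gamma$.

\subsection{Proof of Theorem \ref{th3}(i)}
By the maximum principle, $w=w_0$ is radial, $w>0$, and $\partial_rw<0$ for $r>0$, at all times $t>0$. We say that a positive radial function $W$ has property $(C_\gamma)$ if there are no $r_1<r_2\le R_\gamma$ with $W(r_1)>\Phi_\gamma(r_1)$ and $W(r_2)<\Phi_\gamma(r_2)$.

\emph{Step 1: Three facts.} Let $W$ be a positive radial solution of \eqref{w}, defined for all large times, and let $z=W-\Phi_\gamma$. Then $z$ solves a linear parabolic equation in $B_{R_\gamma}$, and $z>0$ for $r=R_\gamma$.

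(A) \emph{Property $(C_\gamma)$ is preserved in time.} By the maximum principle, each component of $\{z\ne0\}$ in $[0,R_\gamma]\times[s_1,s_2]$ meets $\{s=s_1\}$ or $\{r=R_\gamma\}$. Suppose $z(r_1,s_2)>0>z(r_2,s_2)$ with $r_1<r_2$. A path in $\{z<0\}$ joins $(r_2,s_2)$ to $\{s=s_1\}$. The component of $(r_1,s_2)$ cannot cross it, so it meets $\{s=s_1\}$ further left. Thus $(C_\gamma)$ fails at time $s_1$.

(B) \emph{At no time is $z\ge0$ on $[0,R_\gamma]$. In particular, $(C_\gamma)$ implies $W(0,s)\le\gamma$.} Otherwise $z>0$ on $[0,R_\gamma]$ at a later time. At that time, and for some $T'<T$ close to $T$, the corresponding solution of \eqref{u} lies above
\[
(T'-t)^{-\frac1{p-1}}\Phi_\gamma\big(|x|/\sqrt{T'-t}\big),\qquad|x|\le R_\gamma\sqrt{T'-t}.
\]
By comparison it stays above, so it blows up before $T$. This is absurd.

(C) \emph{If $|W|+|\partial_rW|\le M$ at some time, then $(C_\gamma)$ holds at that time for all $\gamma\ge\gamma(M)$.} Since $\vartheta=0$ is admissible, for large $\gamma$ we have $\Phi_\gamma'\le-c\gamma^{(p+1)/2}$ at the points of $[0,R_\gamma]$ where $\Phi_\gamma\le\gamma/2$. So $\partial_rz>0$ at every zero of $z$.

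By (C), (A) and (B), $w$ is bounded. So it is an $M$-solution for large $s$.

\emph{Step 2: $w(0,s)\to\kappa$.} Let $\Omega$ be the $\omega$-limit set of $w$ in $C^1_{\rm loc}$. It is compact, and each $W\in\Omega$ is the value at $s=0$ of a solution which stays in $\Omega$ for all $s\in\R$. We have $W(0)\ge\kappa$, and hence $W>0$. Let $\Sigma$ be the set of $\gamma>\kappa$ such that every $W\in\Omega$ has property $(C_\gamma)$. It is closed in $(\kappa,\infty)$, since $(C_\gamma)$ fails through strict inequalities. It is nonempty by (C). We show that it is open.

Let $\gamma\in\Sigma$, take a solution $W$ staying in $\Omega$, and let $z=W-\Phi_\gamma$. By (B), there is $r_0\in(0,R_\gamma)$ with $z(r_0,s)<0$ for small $|s|$. For such $s$, $(C_\gamma)$ gives $z\le0$ on $[0,r_0]$. By the strong maximum principle, $z(\cdot,0)<0$ there.

On $[r_0,R_\gamma]$ we have $\partial_sz=\partial_r^2z+b_1\partial_rz+b_2z$, with $b_2$ bounded and
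\[
b_1=\frac{N-1}r-\frac r2+\mu\,\frac{|\partial_rW|^q-|\Phi_\gamma'|^q}{\partial_rW-\Phi_\gamma'}.
\]
This coefficient is Lipschitz in $(r,s)$, because $\Phi_\gamma'<0$. Also $z\ne0$ at both ends for small $|s|$. Under these conditions, Angenent's theorem \cite{A} states that the number of zeros of $z(\cdot,s)$ is finite, is nonincreasing, and drops whenever there is a multiple zero. At times when all zeros are simple, $(C_\gamma)$ forces this number to be $1$. So it does not drop at $s=0$.

Thus $z(0,0)<0<z(R_\gamma,0)$, and $z(\cdot,0)$ has exactly one zero, which is simple. This persists under small $C^1$ perturbations. By compactness of $\Omega$, $\Sigma$ is open. Hence $\Sigma=(\kappa,\infty)$, and (B) gives $W(0)=\kappa$ for all $W\in\Omega$.

\emph{Step 3: Conclusion.} Now $0<w\le\kappa+o(1)$, so $w$ is an $M_0$-solution for large $s$. Since $w(0,s)\ge\kappa$, Lemma \ref{dich} gives $w\to\kappa$ in $H^1_\rho$.

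The function $g=-\partial_1w$ is positive for $y_1>0$ and solves \eqref{grad}. Let $e_1=(1,0,\dots,0)$. By Harnack's inequality, $g(e_1,s+1)\ge e^{-L}g(e_1,s)$ for some $L>0$. So $G(s)\ge ce^{-Ls}$ for large $s$, by Lemma \ref{delay}. Therefore $G(s_0-4)\le e^{5L}G(s_0)$ along a sequence $s_0\to\infty$.

Since $w$ is radially decreasing, $A=\alpha I$ with $4N\alpha=\av{|y||\nabla w|}$. By H\"older's inequality and Lemma \ref{delay}, at time $s_0$,
\[
G(s_0)^2\le\av{|y||\nabla w|}^{\frac14}\,\|\nabla w\|_8^{\frac74}\,\av{|y|^{-\frac8{17}}}^{\frac{17}{32}}\le C\alpha(s_0)^{\frac14}G(s_0-4)^{\frac74}.
\]
So \eqref{HK} holds along this sequence, with a fixed $K$. By Proposition \ref{match}, item (iii) of Theorem \ref{th1} holds, and $u(x,\cdot)$ is bounded for each small $x\ne0$. By monotonicity, $u$ is bounded for $|x|\ge r$, for every $r>0$. Proposition \ref{match} now gives $u_0\in\cP$. \qed

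\subsection{Proof of Theorem \ref{th3}(ii)}
We count intersections with the singular solution, as Lepin \cite{Le} did for $\mu=0$. Let $k=2/(p-1)<N-2$, and let $L_\mu$ be the positive root of
\[
L^{p-1}+\mu k^qL^{q-1}=k(N-2-k).
\]
Then $L_\mu r^{-k}$ solves \eqref{Phi} for every $\vartheta$. For $\mu=\vartheta=0$ and $\frac{N+2}{N-2}<p<p_{JL}$, it is known that $\Phi>0$ and that $\Phi-L_0r^{-k}$ changes sign infinitely often (\cite{JL}, see also \cite[Section 9]{QS}). So, for small $\mu$ and $\vartheta$, the function $\Phi^\vartheta-L_\mu r^{-k}$ has at least three zeros before any zero of $\Phi^\vartheta$. Fix such a $\mu>0$.

By Lemma \ref{shoot}, there is a maximal interval $(\vartheta_*,p-1)$ of admissible values. On it, the zeros of $\Phi^\vartheta-L_\mu r^{-k}$ in $(0,r_\vartheta)$ are simple, by uniqueness, so their number is constant. For $\vartheta$ near $p-1$, they are the intersections of a strictly convex function with a line, so there are at most two. Hence $\vartheta_*>0$, and $\vartheta_*$ is not admissible.

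By continuity, $\Phi^{\vartheta_*}$ is nonincreasing as long as it is positive. It has no critical point $r>0$ there, since $\Phi''$ would also vanish and $\Phi^{\vartheta_*}$ would be constant. If it had a zero, $\vartheta_*$ would be admissible. So it is positive and decreasing on $[0,\infty)$. With $\gamma=\vartheta_*^{-1/(p-1)}>\kappa$, the function
\[
u(x,t)=(T-t)^{-\frac1{p-1}}\Phi_\gamma\big(|x|/\sqrt{T-t}\big)
\]
solves \eqref{u} for all $t<T$, and $u(\cdot,0)\in W^{1,\infty}$ by interior estimates. Since $\|w_a(s)\|_{L^\infty}=\gamma>\kappa$, it does not satisfy \eqref{P}. \qed

\end{document}
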